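\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corol}[theorem]{Corollary}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\DT}{DT}
\newcommand\R{{\mathbb R}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\T{{\mathcal T}}
\newcommand\Nnn{N_{\mathrm{nn}}}
\newcommand\Nmst{N_{\mathrm{mst}}}
\newcommand\Ndt{N_{\mathrm{dt}}}
\newcommand\eps{\varepsilon}
\newcommand\etal{\textit{et~al.}}

\title{Delaunay Triangulations of Points Lying in Arbitrary Regions\\
in Optimal Time after Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knowing in advance a region that contains each input point can speed up a
geometric computation. For proximity structures, the best possible speedup has
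been known only for special kinds of regions. We determine it for every family
of regions.

Let $R_1,\dots,R_n$ be planar regions of any shape and with any amount of
overlap, and let $N$ be the number of labeled Delaunay triangulations obtained
by picking one point from each. We show that, after preprocessing, the
triangulation of any such point set can be found deterministically in
$O(n+\log N)$ time, which is optimal for each individual family. If every region
has $O(1)$ connected components, the preprocessing takes $O(n\log n)$ time and
linear space, and it reads just one arbitrary point of each component. For
connected regions, the Delaunay triangulation of a single earlier input can
replace the preprocessing altogether. For completely arbitrary sets, accessed
through box queries, $O(n^{1+\eps})$ time and space suffice. The same results
hold for planar Euclidean minimum spanning trees, and the two preprocessing
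results hold for all nearest neighbors in any fixed dimension.

The analysis rests on a lower bound for the number of nearest neighbor graphs.
It implies that the three planar problems have the same complexity on every
family of regions, and that they require $\Omega(n\log n)$ time on \emph{every}
set of $n$ lines.
\end{abstract}

\section{Introduction}

A point set is often known roughly before it is known exactly, for instance from
a coarse measurement or from the previous step of a simulation. The
\emph{preprocessing model} asks what this knowledge is worth. We first receive a
family $\cR=(R_1,\dots,R_n)$ of nonempty regions and may build a data structure.
Later we receive a \emph{realization} $P=(p_1,\dots,p_n)$, with $p_i\in R_i$,
and must output some structure on $P$, such as the Delaunay triangulation
$\DT(P)$.

There is an evident limit to what preprocessing can achieve. Writing the output
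takes $\Omega(n)$ steps, and if the realizations have $N$ different outputs,
then some realization requires $\log N$ binary tests. We show that for the basic
proximity structures this limit can always be attained.

\subsection*{Related work}

\noindent\textbf{Special families of regions.}
The model is due to Held and Mitchell~\cite{HM}, who found some triangulation in
linear time for disjoint unit disks; see~\cite{KLM} for disjoint polygons.
L\"offler and Snoeyink~\cite{LS} obtained the Delaunay triangulation in linear
time for disjoint unit disks (see also~\cite{Dev}). Buchin~\etal~\cite{BLMM}
achieved $O(n\log k)$ for fat regions that cover no point more than $k\ge2$
times, and L\"offler and Mulzer~\cite{LM} made this deterministic. The bound is
tight for the worst family with a given $k$, but not for every such family.
Thin regions behave differently. Ezra and Mulzer~\cite{EM} showed that the
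convex hull of points on preprocessed lines can be found in $o(n\log n)$ time,
whereas for certain parallel lines the Delaunay triangulation (by~\cite{DL}),
the minimum spanning tree and the closest pair still need $\Omega(n\log n)$.

\noindent\textbf{Optimality for each family.}
Closest to our work, van der Hoog~\etal~\cite{HKLS19} introduced the
\emph{ambiguity} $A(\cR)$, a refined measure of overlap. They sort points from
intervals, and reconstruct a quadtree for points from \emph{unit} balls, in
$O(A(\cR))$ time. For unit disks this gives $\DT(P)$ in $O(n+A(\cR))$ time.
In~\cite{HKLS22} they formulate optimality for each family, now usually called
\emph{universal optimality}, and use $\log N$ as a lower bound. It has been
reached for Pareto fronts of disjoint rectangles~\cite{HKLS22} and of
overlapping unit squares~\cite{Pareto}; see~\cite{Hull} for related results on
convex hulls. These papers allow an implicit output, and hence sublinear time.
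We write the output explicitly, as in~\cite{BLMM,EM,LS}.

\noindent\textbf{Other advance information.}
Self-improving algorithms~\cite{SI} attain an entropy bound in expectation when
the points are drawn independently from fixed distributions. In the black-box
kinetic model, a compressed quadtree can be updated in $O(n\log k)$ time if each
point moves by at most $\delta$ and each ball of radius $\delta$ holds at most
$k$ points~\cite{BRS}. Cabello~\etal~\cite{CCG} compute $\DT(P)$ from a
predicted triangulation of $P$.

\noindent\textbf{Our results.}
We compute the Delaunay triangulation and the Euclidean minimum spanning tree
(EMST) in the plane, and all nearest neighbors in $\R^d$, in $O(n+\log N)$
worst-case time. No assumption is made on fatness, size or overlap.

Section~\ref{sec:connected} treats regions with $O(1)$ connected components,
which include segments, disks, polygons and all semialgebraic sets of constant
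complexity. The preprocessing takes $O(n\log n)$ time and $O(n)$ space
(Theorem~\ref{thm:main}). The algorithm sees one point of each component and
never learns the regions, yet it is within a constant factor of any algorithm
that knows them and has unlimited preprocessing. Section~\ref{sec:arbitrary}
handles arbitrary sets with $O(n^{1+\eps})$ preprocessing
(Theorem~\ref{thm:arbitrary}). Section~\ref{sec:lower} proves the counting bound
behind both results. It shows that the three planar problems are equally hard on
every family, and it gives a geometric formula for their complexity on connected
regions (Theorem~\ref{thm:tight}).

The method is to try coarser and coarser subdivisions of space, built on the
known points, until $p_i$ is found near the cell of its known point. If this
fails for many indices, then many regions cross a few cubical shells. We prove
that such regions generate enough nearest neighbor graphs to pay for the next
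attempt.

Several ingredients are borrowed. Passing through a quadtree
follows~\cite{BLMM,BM,LM}. Our cells are a variant of the quadtrees with
uncrowded neighborhoods of~\cite{BEG} and of the separated cells of~\cite{AMM},
and we build them with neighbor lists in the manner of~\cite{Vai}. Repeated
squaring of a parameter is familiar from~\cite{Chan96}, and search structures of
size $n^{\eps}$ for the individual points appear in~\cite{SI}.

\section{Regions with Few Components}
\label{sec:connected}

\noindent\textbf{Preliminaries.}
The dimension $d$ is fixed, $n\ge2$, and logarithms are binary. We use a real
RAM without the floor function. We write $|\cdot|$ for the Euclidean norm and
$\|\cdot\|$ for the maximum norm. The outputs are Euclidean; all other distances
and diameters refer to $\|\cdot\|$ unless stated otherwise. Put
$B(z,r):=\{y:\|y-z\|\le r\}$. Cubes are axis-parallel, $s(Q)$ is the side of a
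cube $Q$, and $tQ$ is the closed concentric cube of side $t\,s(Q)$.

Point sets are indexed, and points may coincide. A \emph{nearest neighbor map}
of $P$ sends each $i\in[n]$ to an index $\nu(i)\ne i$ that minimizes
$|p_i-p_{\nu(i)}|$. In a Delaunay triangulation, further copies of a point are
attached to its first copy by pendant edges. Let $\Nnn(\cR)$ be the least size
of a set of maps that contains a nearest neighbor map of every realization. For
$d=2$, define $\Nmst(\cR)$ and $\Ndt(\cR)$ likewise, with graphs on $[n]$ in
place of maps. When there are no ties, these are just the numbers of distinct
outputs. An EMST or a Delaunay triangulation is planar and joins each point to a
nearest neighbor, and the product of the degrees in a planar graph is at most
$6^n$. Hence
\begin{equation}\label{eq:nn}
  \Nnn(\cR)\le 6^n\min\{\Nmst(\cR),\Ndt(\cR)\},
\end{equation}
and it suffices to bound running times in terms of $\Nnn$.

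A \emph{shell} is a triple $(z,r,\eta)$ with $r\ge0$ and \emph{thickness}
$\eta\in(0,1]$. It \emph{separates} two points if one lies in $B(z,r)$ and the
other lies outside $B(z,(1+\eta)r)$. A set $G\subseteq[n]$ is a \emph{bundle} if
$|G|=1$, or if a single shell of thickness $1/2$ separates some two points of
$R_i$ for every $i\in G$. We define
\[
  \Phi(\cR):=\max\sum_G|G|\log|G|,
\]
where the maximum is over all partitions of $[n]$ into bundles $G$. The
following lemma is proved in Section~\ref{sec:lower}.

\begin{lemma}\label{lem:bundles}
If all regions are connected, then $\Phi(\cR)=O(n+\log\Nnn(\cR))$.
\end{lemma}

\noindent\textbf{Quadtrees and hierarchies.}
Fix a large constant $a$. A \emph{cube tree} is a rooted tree of half-open cubes
in which each inner node $Q$ either is split into $2^d$ congruent children, or
has a single child $Q'\subset Q$, not necessarily aligned with $Q$, with
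$s(Q')\le s(Q)/a$. For $\rho>0$, a node is \emph{$\rho$-critical} if its side is
at least $\rho$ and its children, if any, have side less than $\rho$. Nodes are
nested or disjoint, sides at least halve along each edge, and $\rho$-critical
nodes are pairwise disjoint. A volume argument therefore gives:
\begin{itemize}
\item[(P)] Within distance $O(\rho)$ of any point there are $O(1)$ nodes of side
$\Theta(\rho)$, and $O(1)$ nodes that are $\rho$-critical.
\end{itemize}
A \emph{compressed quadtree} for a set $Y$ is a cube tree with $O(|Y|)$ nodes in
which every point of $Y$ is stored in a leaf that contains it, and no leaf holds
two different locations. After pruning the subtrees that hold at most one
location, this is the notion used in~\cite{LM}.

A \emph{hierarchy} on $Y$ is a full binary tree whose leaves are the points of
$Y$. We identify a node with the set of points below it, and store its bounding
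box. The hierarchy is \emph{sparse} if, for every $\rho>0$, the points in any
cube of side $\rho$ are covered by $O(1)$ nodes of diameter at most $\rho$.
(Taking $\rho$ tiny gives the same for $\rho=0$.) Sparsity is preserved, with
the same constant, when we delete points and contract nodes with one child.

A compressed quadtree yields a sparse hierarchy in linear time: remove the empty
nodes, contract, and replace nodes of higher degree by binary trees. Indeed,
unless the root has side less than $\rho$, the points in a cube of side $\rho$
lie in $O(1)$ $\rho$-critical nodes, by (P). Each of these is a leaf, or has at
most $2^d$ children of side less than $\rho$. The sparsity constant depends only
on $d$.

We use the following known results. All the algorithms are deterministic. Before
calling them we group coincident points, and we resolve other degeneracies by
symbolic perturbation.

\begin{fact}\label{fact}
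Let $Y$ be a set of $m$ points in $\R^d$.
\begin{itemize}
\item[(a)] A sparse hierarchy on $Y$, the fair split tree, can be built in
$O(m\log m)$ time~\cite{CK}.
\item[(b)] There are $O(m)$ pairs of points of $Y$ such that for any $y\ne y'$
in $Y$, one of these pairs $(b,b')$ satisfies
$\|y-b\|,\|y'-b'\|\le\|y-y'\|/4$. (Take representatives of a well-separated pair
decomposition~\cite{CK}.)
\item[(c)] From a compressed quadtree for $Y$ one obtains a nearest neighbor map
in $O(m)$ time~\cite{CK,Chan08}, and for $d=2$ also the EMST and
$\DT(Y)$~\cite{LM}.
\item[(d)] For $d=2$, from $\DT(Y)$ one obtains a compressed quadtree for $Y$ in
$O(m)$ time~\cite{KL,LM}.
\end{itemize}
\end{fact}

By (c), our task is to construct a compressed quadtree for $P$.

\subsection{Cells and Halos}
\label{sec:cells}

Suppose we have a sparse hierarchy on a set $Y$ of $m$ points, a cube
$Q_0\supseteq Y$, and an integer $K\ge1$. Call every $K$th leaf, in
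left-to-right order, a \emph{landmark}. For a cube $Q$, consider the maximal
nodes of the hierarchy with diameter at most $s(Q)$, and let $L(Q)$ consist of
those whose bounding boxes meet $3Q$. They lie in $5Q$, so $|L(Q)|=O(1)$ by
sparsity. Let $W(Q)$ be the set of landmarks in these nodes. Thus
$W(Q)\subseteq5Q$, and $W(Q)$ includes all landmarks in $3Q$.

We grow a cube tree $\T(Y,K)$ from the root $Q_0$. Some of its nodes are
\emph{cells}, and each cell has a \emph{core} and a larger \emph{halo}. A node
$Q$ is processed as follows, where $w:=\diam W(Q)$.
\begin{enumerate}
\item If $W(Q)=\emptyset$, then $Q$ is a leaf. It is a cell with core $Q$ and
halo $2Q$.
\item If $w>s(Q)/(7a)$, then $Q$ is split into $2^d$ children. It is not a cell.
\item Otherwise pick $z\in W(Q)$. Then $Q$ is a cell with core
$Q\setminus B(z,3w)$ and halo $2Q\setminus B(z,2w)$. If $B(z,3w)$ misses $Q$,
then $Q$ is a leaf. If not, $Q$ gets a single child $Q'\subset Q$ of side $7w$
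that contains $B(z,3w)\cap Q$. For $w=0$ we take $Q'=\{z\}$. This is a leaf of
side $0$, called a \emph{point cell}, and it is its own core and halo.
\end{enumerate}
To a cell $Q$ of positive side with center $c$ we attach the shell
$(c,s(Q)/2,1/2)$, and in case~3 also the shell $(z,2w,1/2)$. To a point cell
$\{z\}$ we attach $(z,0,1/2)$. By construction:
\begin{itemize}
\item[(S)] A point in the core of a cell and a point outside its halo are
separated by a shell of that cell.
\end{itemize}

The next lemma collects the properties of this tree. Its proof consists of
packing arguments and is given in Appendix~\ref{app:cells}.

\begin{lemma}\label{lem:cells}
\textup{(i)} The tree $\T(Y,K)$ has $O(1+m/K)$ nodes.
\textup{(ii)} A cube of side $\rho>0$ meets the halos of $O(1)$ cells of side at
least $\rho$.
\textup{(iii)} In $O(m)$ time we can build the tree and assign every point of
$Y$ to a cell whose core contains it, so that each cell other than a point cell
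receives $O(K)$ points.
\end{lemma}

For $K=1$ every point is a landmark, and is therefore assigned to a point cell.
Moving it to the parent of that cell and deleting the point cells gives a
compressed quadtree for $Y$. Joining two sparse hierarchies under a new root
gives a sparse hierarchy, so we obtain:

\begin{corol}\label{cor:merge}
A sparse hierarchy can be turned into a compressed quadtree in linear time. Two
compressed quadtrees can be merged into one for the union of their point sets in
linear time.
\end{corol}

Constants do not accumulate under repeated merging, since the hierarchy of any
compressed quadtree has the same sparsity constant. The halos are useful because
locating points in them is enough to build a quadtree.

\begin{lemma}\label{lem:assemble}
Suppose that each point of a set $P'$ is assigned to a cell of $\T=\T(Y,K)$
whose halo contains it, and that each cell other than a point cell receives at
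most $t$ points, where $t\ge2$. Then a compressed quadtree for $P'$ can be built
in $O(|\T|+|P'|\log t)$ time.
\end{lemma}

\begin{proof}
Going up the tree, we build for each node $Q$ a hierarchy $H_Q$ on the points
assigned to cells in its subtree. These points lie in $2Q$. Empty hierarchies
are ignored. At a point cell we take any binary tree. At a split node we join
the hierarchies of the children in any way. At any other cell $Q$, let $F_Q$ be
the fair split tree of the points assigned to $Q$. If $Q$ has a child $Q'$ with
$H_{Q'}$ nonempty, we include its landmark $z$ in $F_Q$ as a dummy point, and
obtain $H_Q$ by substituting $H_{Q'}$ for the dummy. Otherwise $H_Q=F_Q$. This
takes the stated time. By Corollary~\ref{cor:merge}, it remains to show that
$H_{Q_0}$ is sparse.

Let $C$ be a cube of side $\rho>0$, and put $\sigma:=\rho/14$. First consider a
point $p\in P'\cap C$ whose cell has side less than $\sigma$. Let $Q^*$ be the
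highest node of side less than $\sigma$ on the path from that cell to the root.
The root of $H_{Q^*}$ contains $p$ and has diameter at most $2\sigma$. Either
$Q^*=Q_0$, or the parent of $Q^*$ is $\sigma$-critical and within distance
$\sigma$ of $C$. By (P), only $O(1)$ nodes $Q^*$ arise.

The other points of $P'\cap C$ are assigned to $O(1)$ cells, by
Lemma~\ref{lem:cells}(ii) applied to $O(1)$ cubes of side $\sigma$ that cover
$C$. In each such cell $Q$, they are covered by $O(1)$ nodes of $F_Q$ of
diameter at most $\sigma$. The substitution affects such a node only if it
contains the dummy $z$, in addition to a point $p$ of the halo. In that case
$2w<\|p-z\|\le\sigma$. The substituted points lie in
$2Q'\subseteq B(z,14w)\subseteq B(z,7\sigma)$, so the node still has diameter at
most $14\sigma=\rho$.
\end{proof}

\subsection{The Construction}

\noindent\textbf{Preprocessing.}
We take one arbitrary \emph{sample} point from each connected component of each
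region, and build a sparse hierarchy on these $O(n)$ points. This is the entire
data structure.

\noindent\textbf{Queries.}
Given $P$, let $Q_0$ be a cube containing $P$ and all samples. Put
$K_j:=2^{2^j}$ and $I_1:=[n]$. As long as $I_j$ is nonempty, we perform round
$j$:
\begin{enumerate}
\item Restrict the hierarchy to the set $X_j$ of samples of the regions $R_i$
with $i\in I_j$. Build $\T(X_j,K_j)$ and assign the samples to cells.
\item For each $i\in I_j$ and each of its samples, test whether $p_i$ lies in
the halo of the cell of that sample. If some test succeeds, $i$ \emph{settles},
and we assign $p_i$ to that cell. The remaining indices form $I_{j+1}$.
\item Build a compressed quadtree for the points that settled in this round,
using Lemma~\ref{lem:assemble} with $t=O(K_j)$.
\end{enumerate}
Once $K_j>|X_j|$ there are no landmarks. The root is then a cell with halo
$2Q_0$, and all remaining indices settle. Finally, we merge the quadtrees of the
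rounds, from the last to the first, and apply Fact~\ref{fact}(c).

\noindent\textbf{The running time.}
Let $j(i)$ be the round in which $i$ settles. Step~3 of round $j$ costs
$O(|I_j|)$, plus $O(\log K_j)$ for each settling point. All other work for this
round, including the merge and the next restriction, costs $O(|I_j|)$. Since
$\sum_j|I_j|=\sum_i j(i)$, the total time is
\begin{equation}\label{eq:time}
  O\Bigl(\sum_{i=1}^n\log K_{j(i)}\Bigr).
\end{equation}

Let $R_i'$ be the component of $R_i$ that contains $p_i$, let $x_i$ be its
sample, and put $\cR':=(R_1',\dots,R_n')$. The indices with $j(i)=1$ contribute
$O(n)$ to \eqref{eq:time}, and we regard them as singleton bundles. Now fix
$j\ge1$ such that some index has $j(i)=j+1$. Then $K_j\le|X_j|=O(n)$, so the
tree of round $j$ has $O(n/K_j)$ shells. Each index with $j(i)=j+1$ failed to
settle in round $j$, so by (S) one of these shells separates $x_i$ from $p_i$.
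Grouping the indices by this shell partitions them into $O(n/K_j)$ bundles of
$\cR'$.

The bundles of size less than $\sqrt{K_j}$ contain $O(n/\sqrt{K_j})$ indices.
Over all $j$, these contribute $\sum_jO(n\,2^{j}/\sqrt{K_j})=O(n)$. An index in
a larger bundle $G$ contributes $\log K_{j+1}=2\log K_j\le4\log|G|$. Hence
\eqref{eq:time} is $O(n+\Phi(\cR'))$. Lemma~\ref{lem:bundles} and the inequality
$\Nnn(\cR')\le\Nnn(\cR)$ now give our main result.

\begin{theorem}\label{thm:main}
Let $\cR$ be a family of $n$ regions in $\R^d$, each with $O(1)$ connected
components, and let one point of each component be given. After $O(n\log n)$
preprocessing time, and with $O(n)$ space, a compressed quadtree and a nearest
neighbor map of any realization can be computed deterministically in
$O(n+\log\Nnn(\cR))$ time. For $d=2$, the Delaunay triangulation and the EMST
are obtained within the same bound, which by \eqref{eq:nn} is both
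$O(n+\log\Ndt(\cR))$ and $O(n+\log\Nmst(\cR))$.
\end{theorem}

\subsection{Extensions and Variants}

\noindent\textbf{No preprocessing.}
For connected regions, the samples can be any realization $X$. By
Fact~\ref{fact}(d), the data structure can be recovered from $\DT(X)$ in linear
time, which we can afford during the query.

\begin{corol}\label{cor:update}
There is a deterministic algorithm that receives two planar $n$-point sequences
$X$ and $P$ together with $\DT(X)$, and computes $\DT(P)$. Its running time is
$O(n+\log\Ndt(\cR))$ simultaneously for all families $\cR$ of connected regions
of which both $X$ and $P$ are realizations.
\end{corol}

The algorithm can thus be applied frame after frame to moving points, with no
knowledge of how far they may move. Connectivity is essential. The regions
$\{x_i,p_i\}$ always have $\Ndt\le2^n$, so without it the algorithm would have
to triangulate every point set in linear time.

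\noindent\textbf{Balls of arbitrary radii.}
The ambiguity $A(\cR)$ of~\cite{HKLS19} is the minimum, over all orderings of
the regions, of $\sum_i\log\gamma_i$, where $\gamma_i$ counts $R_i$ and the
earlier regions that meet it. Suppose that the regions are Euclidean balls, and
consider a bundle with shell $(z,r,1/2)$. If $r=0$, its balls all contain $z$.
Otherwise each of them contains a ball of radius $r/4$ that meets $B(z,r)$. In
both cases $O(1)$ points pierce the bundle. Any $b$ balls with a common point
contribute at least $\log b!$ in every ordering, so $\Phi(\cR)=O(n+A(\cR))$. Up
to the additive $n$, this removes the restriction to unit balls
from~\cite{HKLS19}.

\begin{corol}
For balls of arbitrary radii, the query time in Theorem~\ref{thm:main} is
$O(n+A(\cR))$.
\end{corol}

\section{Arbitrary Regions}
\label{sec:arbitrary}

\noindent\textbf{The problem.}
The regions are now arbitrary nonempty sets, for example finite sets of any
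size. The preprocessing accesses them by \emph{box queries}, at unit cost. Such
a query specifies an index $i$ and a product of $d$ intervals, each of which is
a single point or an open, possibly unbounded, interval. It returns a point of
$R_i$ in this box, or reports that there is none.

\begin{theorem}\label{thm:arbitrary}
Fix $0<\eps\le1$. Any family $\cR$ of $n$ nonempty subsets of $\R^d$ can be
preprocessed deterministically in $O(n^{1+\eps})$ time and space, so that the
structures of Theorem~\ref{thm:main} can be computed for any realization in
$O(n+\log\Nnn(\cR))$ time, with no further access to the regions.
\end{theorem}

\noindent\textbf{An overview of the algorithm.}
One sample no longer describes a region, so we collect samples adaptively.
Whenever the halos of the current samples of $R_i$ fail to cover $R_i$, we add
an uncovered point as a new sample. If $R_i$ is covered within $K$ steps, we
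will be able to locate $p_i$ in $O(\log K)$ time. If not, we have found $K$
points of $R_i$ that are pairwise separated by shells. These points justify
moving on to a larger $K$.

\noindent\textbf{Preprocessing.}
Let $J$ be the least positive integer with $K_J>n^{\eps/(d+2)}$, and put
$I_1:=[n]$. We perform rounds $j=1,\dots,J-1$. Write $K=K_j$. At the start of
round $j$, every $i\in I_j$ is \emph{active} and has a single sample in $R_i$.
The round has $K$ steps, each of the following form.

Let $Y$ be the set of samples of the active indices, so that $|Y|\le Kn$. If $Y$
is nonempty, we build and store $\T(Y,K^3)$, which has $O(1+n/K^2)$ nodes, and
we assign the samples to cells. For each active $i$, consider the at most $K$
halos of the cells of its samples. The hyperplanes bounding their cubes cut
$\R^d$ into a grid of $O(K^d)$ boxes, each of which is inside or outside each
halo. We query $R_i$ with every box that lies outside all these halos. If a
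query returns a point, we add one such point to the samples of $i$. Otherwise
$i$ \emph{settles} in this step and is no longer active. We then store its grid,
and label every covered box with the cell of one of these halos that contains
it.

The indices still active after $K$ steps form $I_{j+1}$. A step takes
$O(Kn\log n+nK^{d+1})$ time, so the total time and space are $O(n^{1+\eps})$.

\subsection{Query Processing}

Consider a step of round $j$. For each $i$ that settled in this step, we locate
$p_i$ in its grid by $d$ binary searches. In $O(\log K_j)$ time, this gives a
cell whose halo contains $p_i$ and to which a sample of $i$ was assigned. A cell
other than a point cell therefore receives $O(K_j^3)$ points, and
Lemma~\ref{lem:assemble} gives a compressed quadtree for the points of this
step. We merge the at most $K_j$ quadtrees of the round in pairs, in $\log K_j$
stages. For the indices in $I_J$ we build a quadtree from scratch, spending
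$O(\log n)=O(\log K_J)$ time per point. Finally we merge the results of all
rounds, from the last to the first.

Let $j(i)$ be the round in which $i$ settles, with $j(i):=J$ for $i\in I_J$. The
stored trees have total size $\sum_{j<J}O(K_j+n/K_j)=O(n)$. The query time is
therefore again given by \eqref{eq:time}.

\subsection{The Analysis}

The key is the following counting lemma, which we prove in
Section~\ref{sec:lower}.

\begin{lemma}\label{lem:count}
There is a constant $c=c(d)\ge1$ with the following property. Let $[n]$ be
partitioned into groups $G$, each with an integer $k_G\ge1$ and a finite set
$\cS_G$ of shells of thickness $\eta_G$. Suppose that every $i\in G$ has $k_G$
\emph{candidates} in $R_i$, any two of which are separated by a shell of
$\cS_G$. Put
\[
  \Lambda:=\sum_G\Bigl(\frac{|G|}{2}-c\,|\cS_G|\,\eta_G^{-d}\Bigr)\log k_G-n .
\]
Then any fixed map is a nearest neighbor map for at most a fraction
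$2^{-\Lambda}$ of the realizations that consist of candidates. In particular,
$\log\Nnn(\cR)\ge\Lambda$.
\end{lemma}

The indices with $j(i)=1$ form a group with $k_G=1$ and no shells. For
$1\le j<J$, let $G_j:=\{i:j(i)=j+1\}$, and give this group all the
$O(K_j+n/K_j)$ shells of the trees of round $j$. An index in $G_j$ acquired a
new sample in every step of that round. At that moment each of its earlier
samples was in the core of a cell, and the new one was outside the halo of that
cell. By (S), its samples are pairwise separated by shells of the group, so we
may take $k_{G_j}=K_j$. Since $\sum_{j<J}(K_j+n/K_j)\log K_j=O(n)$, we get
\begin{equation}\label{eq:Lambda}
  \log\Nnn(\cR)\;\ge\;\Lambda\;\ge\;\frac12\sum_{j<J}|G_j|\log K_j-O(n)
  \;\ge\;\frac14\sum_{i=1}^n\log K_{j(i)}-O(n).
\end{equation}
Together with \eqref{eq:time}, this proves Theorem~\ref{thm:arbitrary}.

\section{Lower Bounds}
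\label{sec:lower}

\noindent\textbf{Nearest neighbors.}
We show that most points can be recovered from the positions of their nearest
neighbors. We begin with a version of the usual cone argument.

\begin{claim}\label{clm:cross}
Let $\nu$ be a nearest neighbor map of $P$. A shell $(z,r,\eta)$ separates $p_i$
from $p_{\nu(i)}$ for only $O(\eta^{-d})$ indices $i$.
\end{claim}

\begin{proof}
For each such $i$, all other points are at Euclidean distance more than $\eta r$
from $p_i$. Hence $O(\eta^{-d})$ of these indices have
$|p_i-z|\le3\sqrt d\,r$ (at most one if $r=0$). For the remaining ones,
$p_{\nu(i)}\in B(z,r)$, so all other points are at Euclidean distance at least
$|p_i-z|-\sqrt d\,r$ from $p_i$. Suppose that two of the remaining points
$p,p'$, with $|p'-z|\le|p-z|$, form an angle $\theta\le\pi/6$ at $z$. Then
\[
  |p-p'|\le|p-z|-(\cos\theta-\sin\theta)\,|p'-z|
  \le|p-z|-\tfrac13|p'-z|<|p-z|-\sqrt d\,r,
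\]
a contradiction. So only $O(1)$ indices remain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Divide each shell $(z,r,\eta)$ into two \emph{halves}, $(z,r,\eta/3)$ and
$(z,(1+\eta/3)r,\eta/3)$. Suppose that the shell separates $y\in B(z,r)$ from
$y'$, and let $q$ be any point. If $\|q-z\|>(1+\eta/3)r$, the first half
separates $q$ from $y$. Otherwise the second half separates $q$ from $y'$,
because $(1+\eta/3)^2\le1+\eta$. Consequently, for any $i\in G$ and any point
$q$, at most one candidate of $i$ is separated from $q$ by no half of a shell of
$\cS_G$.

Write $k_i:=k_G$ for $i\in G$, and let $M:=\prod_ik_i$ be the number of
realizations that consist of candidates. Fix a map $\nu$ without fixed points.
On each cycle of $\nu$, mark an index with the smallest $k_i$. The cycles are
disjoint and have length at least two, so the product of the marked $k_i$ is at
most $\sqrt M$.

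Let $P$ consist of candidates and have $\nu$ as a nearest neighbor map. Call
$i\in G$ \emph{exceptional} if a half of a shell of $\cS_G$ separates $p_i$ from
$p_{\nu(i)}$. By Claim~\ref{clm:cross}, $G$ has at most $c\,|\cS_G|\eta_G^{-d}$
exceptional indices, for a suitable $c$. If $i$ is not exceptional, then
$p_{\nu(i)}$ determines $p_i$, by the first paragraph. Following $\nu$ from any
index leads to a marked index. Thus $P$ is determined by the set of exceptional
indices and by the candidates chosen at the exceptional and the marked indices.
The number of such $P$ is at most
\[
  2^n\cdot\prod_Gk_G^{\,c|\cS_G|\eta_G^{-d}}\cdot\sqrt M\;=\;2^{-\Lambda}M .
  \qedhere
\]
\end{proof}

\noindent\textbf{Connected regions.}
A connected region that crosses a shell has points at every depth of it, and
these can serve as candidates.

\begin{proof}[Proof of Lemma~\ref{lem:bundles}]
Take a partition into bundles that attains $\Phi(\cR)$. For a bundle $G$, put
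\[
  k=k_G:=\max\Bigl\{1,\Bigl\lfloor\bigl(|G|/(4^{d+1}c)\bigr)^{1/(d+1)}
  \Bigr\rfloor\Bigr\}.
\]
If $k=1$, we use no shells. Otherwise let $(z,r,1/2)$ be the shell of the
bundle. We may assume $r>0$: if $r=0$, each region of the bundle contains $z$
and another point, so any sufficiently small positive radius also works. For
$i\in G$, the function $\|y-z\|$ takes every value in $[r,3r/2]$ on the
connected set $R_i$. Choose a candidate at each of the distances
$r_t:=r(1+t/(2k))$, for $t=0,\dots,k-1$. Let $\cS_G$ consist of the $k$ shells
$(z,r_t,1/(4k))$. Since $r_t/(4k)<r/(2k)$, the $t$th shell separates the $t$th
candidate from all later ones. Moreover,
$c\,|\cS_G|\eta_G^{-d}=c\,4^dk^{d+1}\le|G|/4$. Lemma~\ref{lem:count} gives
\[
  \log\Nnn(\cR)\;\ge\;\frac14\sum_G|G|\log k_G-n\;\ge\;
  \frac{\Phi(\cR)}{4(d+1)}-O(n). \qedhere
\]
\end{proof}

\noindent\textbf{The complexity of a family.}
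For the lower bound, we allow any decision tree designed for $\cR$, with
arbitrary binary tests. We charge it for its tests and for writing the output.

\begin{theorem}\label{thm:tight}
For every family $\cR$ of $n$ regions in $\R^d$, the optimal worst-case query
time for all nearest neighbors is $\Theta(n+\log\Nnn(\cR))$. For $d=2$, this is
also the optimal time for the EMST and for the Delaunay triangulation, and the
quantities
\[
  n+\log\Nnn(\cR),\qquad n+\log\Nmst(\cR),\qquad n+\log\Ndt(\cR)
\]
agree up to constant factors. For connected regions, the optimal time is
$\Theta(n+\Phi(\cR))$.
\end{theorem}

\begin{proof}
A correct decision tree has at least $\Nnn$, $\Nmst$ or $\Ndt$ leaves, according
to the problem. With \eqref{eq:nn}, this gives the lower bounds.
Theorem~\ref{thm:arbitrary} with $\eps=1$ gives the upper bounds. Its query
algorithm makes $O(n+\log\Nnn)$ binary tests, whose outcomes determine the
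output, so $\log\Nmst$ and $\log\Ndt$ are $O(n+\log\Nnn)$. For connected
regions, the algorithm of Section~\ref{sec:connected} runs in $O(n+\Phi(\cR))$
time, and Lemma~\ref{lem:bundles} supplies the matching lower bound.
\end{proof}

\noindent\textbf{Remark.}
Randomization does not help. If an algorithm makes at most $t$ tests and is
correct with probability at least $1/2$ on each input, then for some fixed coin
flips it is correct on half of the realizations in Lemma~\ref{lem:count}. For
nearest neighbors this forces $t\ge\Lambda-1$, and for the other two problems
$t\ge\Lambda-O(n)$, as in \eqref{eq:nn}. By \eqref{eq:Lambda}, our query time is
then $O(n+t)$.

\noindent\textbf{Lines.}
Any $n$ unbounded connected regions form a single bundle: take a cube $B(z,r)$
that meets all of them. The hardness noted in~\cite{EM} for particular parallel
lines therefore holds for all lines.

\begin{corol}\label{cor:lines}
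For every set of $n$ lines or rays in the plane, computing the Delaunay
triangulation, the EMST, or all nearest neighbors of a realization takes
$\Omega(n\log n)$ time in the worst case, regardless of preprocessing.
\end{corol}

\section{Concluding remarks}

For proximity structures, counting the possible outputs gives the exact order of
the query time. On connected regions the only obstacle to speed is a large
number of regions crossing a common shell, and linear time is possible precisely
when $\Phi(\cR)=O(n)$.

Our results do not settle the convex hull. It can be read off from $\DT(P)$, but
by~\cite{EM} and Corollary~\ref{cor:lines} it is strictly easier on every set of
lines in general position. It would be interesting to have an equally general
theorem for convex hulls, especially in three dimensions. We also do not know
whether the factor $n^\eps$ in the storage of Theorem~\ref{thm:arbitrary} is
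necessary, or whether an implicit output, as in~\cite{HKLS19,HKLS22}, allows the
additive term $n$ to be removed.

\appendix

\section{Cells and Halos}
\label{app:cells}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Every node $Q\ne Q_0$ of positive side has a \emph{witness pair}: two landmarks
at distance $\Theta(s(Q))$ from each other and at distance $O(s(Q))$ from $Q$.
Indeed, take a diametral pair of $W(\bar Q)$, where $\bar Q$ is the parent of
$Q$. If $\bar Q$ is split, the pair lies in $5\bar Q$ and its distance exceeds
$s(\bar Q)/(7a)$. Otherwise its distance is $w=s(Q)/7$, it lies in $B(z,w)$, and
$Q$ meets $B(z,3w)$.

\medskip\noindent(i)
Apply Fact~\ref{fact}(b) to the $\lfloor m/K\rfloor$ landmarks, and charge each
node that has a witness pair to the corresponding pair $(b,b')$. The node has
side $\Theta(\|b-b'\|)$ and lies within distance $O(\|b-b'\|)$ of $b$. By (P),
each pair is charged $O(1)$ times. Only the root and the point cells are not
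charged, and each point cell is the only child of a node of positive side.

\medskip\noindent(ii)
Let $C$ be the given cube. Among the cells of side at least $\rho$ whose halos
meet $C$, let $Q_1$ be a largest one, and let $q\in C$ be a point of its halo.
Let $Q_2$ be another such cell. It lies within distance $O(s(Q_2))$ of $q$.
Suppose that $s(Q_2)\le\delta\,s(Q_1)$, for a small constant $\delta$. The
witness pair $y,y'$ of $Q_2$ is within distance $O(s(Q_2))$ of $q\in2Q_1$, so it
lies in $3Q_1$ and belongs to $W(Q_1)$. Hence $Q_1$ falls under case~3, with
some $z$ and $w$, and $w\ge\|y-y'\|=\Omega(s(Q_2))$. On the other hand,
$\|q-z\|>2w$ and $\|y-z\|\le w$, so $w<\|q-y\|=O(s(Q_2))$. Thus every cell in
question has side $\Theta(s(Q_1))$ or $\Theta(w)$, and (P) bounds their number
by a constant.

\medskip\noindent(iii)
At each node of the hierarchy we store the bounding box of its landmarks, and
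one of these landmarks if there is any. Given $L(Q)$, we can then process $Q$ in
constant time. The list $L(Q_0)$ consists of the root of the hierarchy. For a
child $Q'$ of $Q$ with positive side, we have $3Q'\subseteq3Q$. So we get
$L(Q')$ from $L(Q)$ by repeatedly discarding the nodes whose boxes miss $3Q'$,
and \emph{expanding} the other nodes of diameter more than $s(Q')$ into their
two children. If $u$ is expanded, then $s(Q')<\diam u\le s(Q)$, and $Q$ is
within distance $\diam u$ of the box of $u$. Thus $Q$ is $(\diam u)$-critical,
and by (P) each $u$ is expanded $O(1)$ times overall. Building the tree
therefore takes $O(m)$ time.

The cores cover $Q_0$. To see this, follow a point down from the root: at a
cell, it lies either in the core or in the child. So it suffices to list the
points of $Y$ in each core, and to assign each point to the first core in which
it is found.

Let $Q$ be a cell of positive side. The nodes in $L(Q)$ cover $Y\cap Q$. We
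traverse their subtrees, \emph{stopping} at every node that contains a landmark
and has diameter at most $w$. (In case~1 we never stop.) The stopping nodes are
maximal nodes of diameter at most $w$ with a point in $B(z,w)$. By sparsity
there are $O(1)$ of them. They lie in $B(z,2w)$, so they avoid the core. The
other leaves that we reach are not landmarks. They form $O(1)$ intervals in the
leaf order, because they are obtained from $O(1)$ subtrees by removing $O(1)$
subtrees. Hence there are $O(K)$ of them, and they include all points of $Y$ in
the core. The traversal visits a full binary forest with $O(K)$ leaves, so it
takes $O(\min\{K,m\})$ time. By (i), this sums to $O(m)$.

Finally, suppose that $Q$ has a point cell $\{z\}$ as its child. Then $w=0$, and
the points equal to $z$ are those in the stopping nodes, together with some of
the $O(K)$ other leaves. Different point cells are disjoint, so listing these
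points also takes $O(m)$ time in total.
\end{proof}

\end{document}
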